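# Fourier decay of fractal measures on the parabola by counting digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Orponen's theorem on $L^p$ norms of Fourier transforms of Frostman measures on the parabola. It uses no incidence, projection or sum-product theorem. The power saving comes from Schnirelmann's density argument, applied to the set of scales at which the measure branches. With two classical results on sets of integers, the same proof gives the sharp exponent for large $p$.

## 1. Introduction

Let $\gamma(x)=(x,x^2)$ and $\mathbb P=\gamma([-1,1])$. Throughout, $0\le s\le 1$, and $\mu$ is a Borel measure on $\mathbb P$ with $\mu(B(z,r))\le r^s$ for all $z\in\mathbb R^2$ and $r>0$. We prove the main theorem of [O].

**Theorem 1.**

(a) *For all $R\ge1$,*
$$\int_{B(R)}|\hat\mu|^4\le CR^{2-2s}\log(2R).$$

(b) *Let $p>4$ and $0<\kappa\le s\le1-\kappa$. There are $\epsilon,C>0$, depending only on $p$ and $\kappa$, such that for all $R\ge1$,*
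$$\int_{B(R)}|\hat\mu|^p\le CR^{2-2s-\epsilon}.$$

**Previous work.** Orponen [O] proved (a), with an arbitrarily small power of $R$ in place of the logarithm, using wave packets. He reduced (b) to an $\epsilon$-improvement for Furstenberg sets. Dasu and Demeter [DD] treated other curves by combining decoupling with Furstenberg estimates.

Orponen, Puliatti and Pyörälä [OPP] found a much simpler reduction to Furstenberg sets. Using the Ren–Wang theorem [RW], they obtained the sharp exponent $2-\min\{3s,1+s\}+\epsilon$ for large $p$; see [OPY] for other curves. For $p=6$, this exponent is known when $s\ge2/3$ [OPP, Y], and the exponent $2-5s/2+\epsilon$ is known when $s\le 2/3$ [DO, OWY].

Every proof known to us that covers all $0<s<1$ rests on a Furstenberg-type estimate, and hence on Bourgain's discretised sum-product or projection theorem [B]. The simplified proof of Bourgain's projection theorem in [OSW] still uses the Plünnecke–Ruzsa and Balog–Szemerédi–Gowers theorems and the projection theorems of Marstrand and Kaufman.

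**What is new.** The proof in Sections 2–6 uses none of these tools. It needs only Fourier inversion, the Hölder and Minkowski inequalities, and counting. Its $\epsilon$ for $p=6$ is tiny and does not compete with the explicit exponents above. Section 7, which is not needed for Theorem 1, recovers the sharp large-$p$ theorem of [OPP] without any Furstenberg estimate.

**The idea.** Consider the numbers whose base-$M$ digits vanish outside a set $S$ of positions. The Frostman condition says that $S$ has density at least $s$ in every initial segment. Sums of many such numbers have free digits at the positions $S$, while sums of many of their squares have free digits at the positions $S+S$. The gain comes from the fact that $S+S$ is denser than $S$.

The principle that multiplication shifts branching scales, and the pruning in Lemma 2, go back to Bourgain [B]. Lemma 3 adapts the chain method of Erdős and Kleitman from the Littlewood–Offord problem. Lemma 4 adapts Erdős's proof that bases are essential components [E]. The choice of path in Proposition 5 is a simple form of the Bourgain–Guth broad–narrow argument.

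**Conventions.** We identify a measure on $[-1,1]$ with its image under $\gamma$. Fourier transforms and convolutions are always taken in $\mathbb R^2$. After dividing $\mu$ by $2$, we may assume that
$$\mu(I)\le |I|^s\quad\text{for every interval } I. \tag{1}$$
In particular, $\mu$ has mass at most $2$.

## 2. Proof of Theorem 1(a)

Every finite measure $\rho$ on $\mathbb R^2$ satisfies
$$\int_{B(R)}|\hat\rho|^2\lesssim R^2\int\rho(B(z,1/R))\,d\rho(z). \tag{2}$$
Indeed, let $\psi(z)=(1-2R|z_1|)_+(1-2R|z_2|)_+$. Then $\hat\psi\ge0$ everywhere, $\hat\psi\gtrsim R^{-2}$ on $B(R)$, and $\int|\hat\rho|^2\hat\psi=\iint\psi(z-z')\,d\rho(z)\,d\rho(z')$.

Put $\delta=1/R$ and suppose that $|\gamma(x_1)+\gamma(x_2)-\gamma(x_3)-\gamma(x_4)|\le\delta$. Then $x_4=x_1+x_2-x_3+O(\delta)$. The identity
$$(x_1+x_2-x_3)^2+x_3^2-x_1^2-x_2^2=2(x_1-x_3)(x_2-x_3)$$
now gives $|x_1-x_3||x_2-x_3|\lesssim\delta$. Integrating in $x_4$ and then in $x_2$, we see that these quadruples have measure
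$$\lesssim\delta^s\iint\min\Big\{1,\frac{\delta}{|x_1-x_3|}\Big\}^s\,d\mu(x_1)\,d\mu(x_3)\lesssim\delta^{2s}\log(2R).$$
The last step applies (1) to each dyadic range of $|x_1-x_3|$. Now use (2) with $\rho=\mu*\mu$. ∎

## 3. Reduction to cubes

From now on $s>0$, $M=2^m$ is a large constant, and $R=M^n$. We call $0,\dots,n-1$ *levels*. A set $S$ of levels is *$\eta$-dense* if
$$|S\cap[0,j)|\ge sj-\eta n\qquad(0\le j\le n).$$

A *cube with levels $S$* is a family of points $x_\omega\in[-1,1]$, indexed by words $\omega\in\{0,1\}^S$, with the following property. There are numbers $h_j\in[M^{-j-1},M^{-j}]$, $j\in S$, such that whenever $\omega$ and $\omega'$ first differ at level $j$, with $\omega_j=0$ and $\omega'_j=1$,
$$h_j\le x_{\omega'}-x_\omega\le4h_j. \tag{3}$$

**Lemma 2.** *If $M^\eta\ge20m$ and $p\ge2m$, then*
$$\|\hat\mu\|_{L^p(B(R))}\le \pi+2\sup_\nu\|\hat\nu\|_{L^p(B(R))},$$
*where $\nu$ ranges over the uniform probability measures on cubes with $\eta$-dense sets of levels.*

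*Proof.* Call $[iM^{-j},(i+1)M^{-j})$, $i\in\mathbb Z$, a *$j$-interval*. Its *children* are the $(j+1)$-intervals inside it.

Move the mass of each $n$-interval to one random point of that interval, chosen according to $\mu$. The resulting measures average to $\mu$. By Minkowski's inequality, we may therefore assume that $\mu$ is supported on at most one point of each $n$-interval. We still have (1) for $j$-intervals with $j\le n$.

*Claim: every $E\subset\operatorname{spt}\mu$ with $\mu(E)\ge2^{-n}$ contains a cube whose set of levels is $\eta$-dense.*

For $j=n-1,\dots,0$ in turn, prune $E$ as follows. Each $j$-interval $I$ meeting $E$ satisfies either
$$\operatorname{diam}(E\cap I)<4M^{-j-1}\qquad\text{or}\qquad 2h\le\operatorname{diam}(E\cap I)<4h,$$
where $h\in[2M^{-j-1},M^{-j})$ is a power of two. This sorts the intervals into at most $m$ classes. Keep only the class carrying the largest part of $\mu(E)$. If it is of the second kind, put $j$ in $S$ and set $h_j=h$. Later steps keep or delete whole $j$-intervals, so they preserve these diameter bounds.

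The final set $E$ has mass at least $(2m)^{-n}$. For $j\notin S$, it meets at most five children of each $j$-interval. Counting the $j$-intervals that meet $E$ and using (1), we get
$$(2m)^{-n}\le 2\cdot5^jM^{|S\cap[0,j)|}M^{-sj}\qquad(0\le j\le n).$$
Since $M^\eta\ge20m$, the set $S$ is $\eta$-dense.

To define $x_\omega$, descend from a fixed $0$-interval meeting $E$. From a $j$-interval, pass to the rightmost child meeting $E$ if $j\in S$ and $\omega_j=1$, and to the leftmost such child otherwise. Let $x_\omega$ be the point of $E$ in the final $n$-interval. The difference in (3) then lies between $2h_j-2M^{-j-1}\ge h_j$ and $4h_j$. This proves the claim.

Now start with $\mu$. While the remaining measure has mass at least $2^{-n}$, find such a cube in its support, and subtract the largest multiple of the cube's uniform measure that leaves a nonnegative remainder. Each step removes an atom, so the process ends with
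$$\mu=\sum_i c_i\nu_i+\mu',\qquad \sum_i c_i\le2,\qquad\|\mu'\|<2^{-n}.$$
Finally, $\int_{B(R)}|\widehat{\mu'}|^p\le\pi R^22^{-np}\le\pi$. ∎

## 4. Counting digits

Fix a cube with levels $S$ and a word $\omega^*$, and write $x^*=x_{\omega^*}$. We use two families of probability measures.

- For $j\ge0$, let $\nu_j$ be uniform on the points whose words agree with $\omega^*$ at all levels below $j$. These points satisfy $|x-x^*|\le4M^{-j}$.
- For $u\in S$, let $\nu'_u$ be uniform on the points whose words first differ from $\omega^*$ at level $u$. These points all lie on one side of $x^*$ and satisfy $h_u\le|x-x^*|\le4h_u$.

For $U\subset S$, define a variant of the sumset $S+U$ by
$$S\oplus U=\{t+u-d:\ t\in S,\ u\in U,\ t\ge u+15,\ d\in\{0,1\}\}\cap[0,n).$$

Put $k=M^8$. A *batch* consists of $k$ independent samples from a measure. Take one batch from $\nu_0$. For each $u\in U$, take one batch from $\nu_{u+10}$ and two batches from $\nu'_u$, the latter labelled $(u,0)$ and $(u,1)$. All batches are independent. Let $\rho_{\omega^*,U}$ be the law of $Z=\sum\gamma(x)$, where the sum runs over all $(3|U|+1)k$ samples.

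**Lemma 3.** *If $M\ge\max\{2^8,2|U|\}$, then for every $z\in\mathbb R^2$,*
$$\rho_{\omega^*,U}(B(z,1/R))\le(2^9/M)^{|S|+|S\oplus U|}.$$

*Proof.* We partition the outcomes into few cells, each containing at most one outcome with $Z\in B(z,1/R)$. We work with
$$X=\sum(x-x^*),\qquad Y=\sum(x-x^*)^2 .$$
Two outcomes with $Z\in B(z,1/R)$ differ by at most $6/R$ in both $X$ and $Y$.

**Step 1: chains.** Put $K=M/2^8$, and let $1\le L\le M^3$ be an integer. We claim that $\{0,1\}^k$ has a partition into at most $(2/K)2^k$ classes with the following property:

> Any two distinct words in a class differ in at least $L$ and at most $KL$ places, and one word is coordinatewise larger than the other.

Start with the standard symmetric chain decomposition [BTK], in which consecutive words of a chain differ in one place. It is built by induction on the length: a chain $w_1<\dots<w_l$ produces the chains
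$$w_10<\dots<w_l0<w_l1\qquad\text{and}\qquad w_11<\dots<w_{l-1}1.$$
Every chain is symmetric about the middle layer, so there are $\binom{k}{k/2}\le2^k/\sqrt k\le2^k/(KL)$ chains. Cut them into at most $2\cdot2^k/(KL)$ pieces of at most $KL$ consecutive words. Then split each piece according to the number of ones modulo $L$. This proves the claim.

**Step 2: digits.** In a batch from $\nu_j$, the bits at levels $t\ge j$ are free. In a batch from $\nu'_u$, the bits at levels $t>u$ are free. Call the $k$ bits of one batch at one free level $t\in S$ a *column*. The columns are independent and uniform in $\{0,1\}^k$.

We select $|S|+|S\oplus U|$ distinct columns, and partition the values of each as in Step 1.

- For $t\in S$, *$X$-digit $t$* is the level-$t$ column of the batch from $\nu_j$, where $j$ is the largest element of $\{0\}\cup(U+10)$ with $j\le t$. Use $L=\lceil M^{-t}/h_t\rceil$.
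- For $b\in S\oplus U$, fix a representation $b=t+u-d$ as in the definition. Then *$Y$-digit $b$* is the level-$t$ column of batch $(u,d)$. Use $L=\lceil M^{-b}/(h_th_u)\rceil$.

In both cases the number being rounded lies in $[1,M^3]$.

Put two outcomes in the same *cell* if their values in each selected column lie in the same class, and all their other columns agree. The number of cells is at most $(2/K)^{|S|+|S\oplus U|}$ times the number of outcomes. It remains to show that distinct outcomes in a cell differ by more than $6/R$ in $X$ or in $Y$.

**Step 3: changing one digit.** Flipping a level-$t$ bit from $0$ to $1$ moves one sample from $x$ to $x'$. Whatever the other bits are, this changes $X$ by $x'-x\in[h_t,4h_t]$, and it changes $Y$ by $(x'-x)(x+x'-2x^*)$. In a batch from $\nu'_u$, the change in $Y$ has a fixed sign and modulus in $[2h_th_u,32h_th_u]$. In a batch from $\nu_j$, it has modulus at most $32M^{-t-j}$.

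Changing a digit within its class flips between $L$ and $KL\le M^4/2^8$ bits, all in the same direction. So, in absolute value:

1. Changing $X$-digit $i$ changes $X$ by between $M^{-i}$ and $M^{1-i}/4$. The same holds for $Y$-digit $i$ and $Y$.
2. Changing a $Y$-digit whose column is at level $t$ changes $X$ by at most $M^{4-t}$.
3. Changing $X$-digit $t$, in the batch from $\nu_j$, changes $Y$ by at most $M^{4-t-j}$.

**Step 4: a leading digit dominates.** Pass between two distinct outcomes in a cell, one digit at a time. Let $a$ be the smallest index of a changed $X$-digit, and $b$ the smallest index of a changed $Y$-digit, with the value $\infty$ if there is none. By item 1 and a geometric series, the $X$-digits together change $X$ by at least $M^{-a}/2$, and the $Y$-digits together change $Y$ by at least $M^{-b}/2$.

Suppose first that every changed $Y$-digit has its column at a level $t\ge a+6$. Then $a<\infty$. There are at most $2|U|\le M$ such columns per level, so by item 2 they change $X$ by at most
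$$\sum_{t\ge a+6}M^{5-t}\le2M^{-a-1}.$$
Hence $X$ changes by at least $M^{-a}/4$.

Otherwise, some changed $Y$-digit $t+u-d$ has $t\le a+5$. Then $a\ge t-5\ge u+10$, so every changed $X$-digit lies in a batch from some $\nu_j$ with $j\ge u+10$. By item 3, these digits change $Y$ by at most
$$2M^{4-a-u-10}\le2M^{-t-u-1}\le2M^{-b-1}.$$
Hence $Y$ changes by at least $M^{-b}/4$.

All digit indices are less than $n$. In either case the change is therefore at least $M/(4R)>6/R$. ∎

## 5. Dense sets of levels grow

**Lemma 4.** *Let $\kappa\le s\le1-\kappa$. There is $c=c(\kappa)>0$ such that, if $\eta$ is small and $n$ is large in terms of $\kappa$, every $\eta$-dense set $S$ has a subset $U$ with $|U|\le2$ and $|S\oplus U|\ge(s+c)n$.*

*Proof.* Implicit constants depend only on $\kappa$. Put $\alpha=\kappa/2$, and let $v\in\{0,\dots,n\}$ minimise $|S\cap[0,v)|-\alpha v$. Comparison with $0$ gives $v\le\eta n/(s-\alpha)$. Comparison with $v+j$ shows that $v\in S$ and that
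$$T=\{0\}\cup\{u-v+1:u\in S,\ u\ge v\}$$
satisfies
$$|T\cap[1,j]|\ge\alpha j\qquad(1\le j\le n-v). \tag{4}$$

We recall Schnirelmann's argument that every integer in $[0,n-v]$ is a sum of $O(1)$ elements of $T$. Let $0\in A\subset\mathbb Z_{\ge0}$ and $j\le n-v$. Each maximal run of integers in $[1,j]\setminus A$ follows some $a\in A$, and by (4) the set $a+T$ covers at least a fraction $\alpha$ of that run. Thus
$$|[1,j]\setminus(A+T)|\le(1-\alpha)\,|[1,j]\setminus A|.$$
So a sum $A$ of $O(1)$ copies of $T$ contains more than half of each such $[0,j]$. Then $A$ meets $j-A$, and $j\in A+A$.

Next, $S\oplus\{v\}$ contains all but at most $2v+15$ elements of $S+v-1$. If $|S|\ge(s+\kappa/2)n$, we can therefore take $U=\{v\}$. So assume that at least $\kappa n/2$ levels lie outside $S$.

Put $\theta=\kappa^2/20$, and for integers $h\ge0$ define
$$D(h)=|\{t\in S:\ t\ge2\theta n,\ t+h<n,\ t+h\notin S\}|.$$
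Splitting according to whether $t+h\in S$ shows that $D(h+h')\le D(h)+D(h')$.

At least $\kappa n/5$ levels in $[\kappa n/4,n)$ lie outside $S$. By density, at least $\kappa^2n/10$ levels in $[2\theta n,\kappa n/4)$ lie in $S$. Hence $\sum_{h<n}D(h)\gtrsim n^2$, and $D(h)\gtrsim n$ for some $h<n$.

This $h$ is a sum of $O(1)$ integers in $[1,\theta n]$, and therefore of $O(1)$ elements of $T\cap[1,\theta n]$. By subadditivity, there is $u\in S$ with $v\le u\le v+\theta n$ and
$$D(u-v+1)\ge2cn,$$
where $c=c(\kappa)>0$.

Each $t$ counted by $D(u-v+1)$ satisfies $t\ge u+15$ and $t+u\notin S+v-1$. All but at most $v$ of them satisfy $t+u<n$. Consequently
$$|S\oplus\{u,v\}|\ge|S|+2cn-3v-15\ge(s+c)n.\qquad∎$$

## 6. Proof of Theorem 1(b)

**Proposition 5.** *Let $\eta,\tau\in(0,1]$ and $q\ge1$. Suppose that, for all $n\ge n_0$, every $2\eta$-dense set $S$ has a subset $U$ with $|U|\le q$ and $|S\oplus U|\ge\tau n$. Then there is $p=p(\eta,q)>4$ such that*
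$$\int_{B(R)}|\hat\mu|^p\le C(\eta,q,n_0)\,R^{2-s-\tau+3\eta}\qquad(R\ge1).$$

*Proof.* Choose $M=2^m\ge2q$ with $M^\eta\ge2^{20}m$. Put $k=M^8$ and $p=16qk/\eta$. It suffices to treat $R=M^n$ with $n\ge n_0$. By Lemma 2, we may replace $\mu$ by the uniform measure $\nu$ on a cube whose set of levels $S$ is $\eta$-dense.

Put $\lambda=R^{-2/p}$ and $\Lambda=\{\xi\in B(R):|\hat\nu(\xi)|\ge\lambda\}$. Then
$$\int_{B(R)}|\hat\nu|^p\le\pi+|\Lambda|,$$
so it is enough to bound the area of $\Lambda$.

Fix $\xi\in\Lambda$. Choose the bits of $\omega^*$ in increasing order of level so that $|\hat\nu_{u+1}(\xi)|\ge|\widehat{\nu'_u}(\xi)|$ for each $u\in S$. We have $\nu_0=\nu$ and
$$\nu_u=\tfrac12(\nu_{u+1}+\nu'_u)\quad(u\in S),\qquad\nu_j=\nu_{j+1}\quad(j\notin S).$$
Thus $|\hat\nu_j(\xi)|$ is nondecreasing in $j$ and lies in $[\lambda,1]$.

Call $u\in S$ *bad* if $|\widehat{\nu'_u}(\xi)|<\lambda/2$. At a bad level, $|\hat\nu_{u+1}(\xi)|\ge\frac32|\hat\nu_u(\xi)|$. So the number of bad levels is at most
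$$\log_{3/2}(1/\lambda)\le4mn/p\le\eta n.$$
The other levels of $S$ form a $2\eta$-dense set. The hypothesis, applied to that set, gives $U\subset S$ containing no bad level, with
$$|U|\le q,\qquad |S\oplus U|\ge\tau n. \tag{5}$$
The Fourier transform of $\rho_{\omega^*,U}$ at $\xi$ is a product of at most $4qk$ factors, each of modulus at least $\lambda/2$. Hence
$$|\hat\rho_{\omega^*,U}(\xi)|^2\ge(\lambda/2)^{8qk}=2^{-8qk}R^{-\eta}.$$

The pair $(\omega^*,U)$ depends on $\xi$, but there are at most $4^n$ pairs satisfying (5). Summing over all of them, and using (2) and Lemma 3, we obtain
$$|\Lambda|\lesssim R^\eta\sum_{\omega^*,U}\int_{B(R)}|\hat\rho_{\omega^*,U}|^2\lesssim R^{2+\eta}\,4^n\,2^{18n}M^{-(s-\eta)n-\tau n}\le R^{2-s-\tau+3\eta}.\qquad∎$$

*Proof of Theorem 1(b).* By Lemma 4, Proposition 5 applies with $q=2$, $\tau=s+c$ and a small $\eta=\eta(\kappa)\le c/6$. It gives $p_0=p_0(\kappa)>4$ with
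$$\int_{B(R)}|\hat\mu|^{p_0}\lesssim_\kappa R^{2-2s-c/2}.$$
The case $p\ge p_0$ follows because $|\hat\mu|\le2$. For $4<p<p_0$, write $p=4(1-\beta)+p_0\beta$ with $0<\beta<1$. Hölder's inequality and part (a) give
$$\int_{B(R)}|\hat\mu|^p\lesssim_\kappa R^{2-2s-c\beta/2}\log(2R).$$
So $\epsilon=c\beta/4$ works for all $s\in[\kappa,1-\kappa]$. This completes the proof of Theorem 1. ∎

## 7. A by-product: the sharp exponent for large $p$

The following theorem was conjectured in [O] and proved in [OPP] using the sharp Furstenberg set theorem.

**Theorem 6.** *For $0<s\le1$ and $\epsilon>0$, there is $p=p(s,\epsilon)$ such that*
$$\int_{B(R)}|\hat\mu|^p\lesssim_{s,\epsilon}R^{2-\min\{3s,1+s\}+\epsilon}\qquad(R\ge1).$$

Only Lemma 4 needs to be improved. We quote two results.

- **Mann's theorem** [M]. If $0\in T\subset\mathbb Z_{\ge0}$ and $|T\cap[1,j]|\ge\alpha j$ for $1\le j\le N$, then $|(T+T)\cap[1,N]|\ge\min\{2\alpha,1\}N$.
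- **Green's removal lemma** [G], applied in $\mathbb Z/2n\mathbb Z$. For every $\eta>0$ there is $\theta\in(0,1)$ with the following property. If $A_1,A_2,A_3\subset\{0,\dots,n-1\}$ and $a_1+a_2=a_3$ has at most $3\theta n^2$ solutions with $a_i\in A_i$, then all solutions can be destroyed by deleting at most $\eta n/2$ elements from each $A_i$.

*Proof.* Let $\eta$ be small, take $\theta$ from the removal lemma, and let $S$ be $2\eta$-dense, with $n$ large. For $U\subset S$ put
$$W=\{t+u:t\in S,\ u\in U,\ t\ge u+15\}\cap[0,n).$$
Starting with $U=\emptyset$, add elements of $S$ to $U$ as long as one of them increases $|W|$ by more than $\theta n$. At the end $|U|\le1/\theta$. By symmetry in $t$ and $u$, at most $2\theta n^2+30n\le3\theta n^2$ pairs $(t,u)\in S^2$ have $t+u\in[0,n)\setminus W$.

The removal lemma gives a $3\eta$-dense set $S'\subset S$ such that all but at most $\eta n/2$ elements of $(S'+S')\cap[0,n)$ lie in $W$.

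Construct $v$ and $T$ as in Lemma 4, using $S'$ and $\alpha=s-\sqrt\eta$. Then $v\in S'$, $v\le3\sqrt\eta\,n$, and (4) holds. For each $y\in(T+T)\cap[1,n-2v]$, one of $y+2v-2$ and $y+2v-1$ lies in $(S'+S')\cap[0,n)$. Since $S\oplus U\supset W\cup(W-1)$, Mann's theorem gives
$$|S\oplus U|\ge\min\{2\alpha,1\}(n-2v)-\eta n\ge\big(\min\{2s,1\}-O(\sqrt\eta)\big)n.$$
Apply Proposition 5 with $q=1/\theta$ and $\eta$ small in terms of $s$ and $\epsilon$. ∎
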